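# Guessing Numbers of Sparse Digraphs with Large Girth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gadouleau and Riis proved that the ratio between the linear guessing number and the number of vertices can tend to one on sparse digraphs of any fixed girth. They asked how fast it can do so, and what role the girth plays. We answer the question in terms of the degree, up to a polylogarithmic factor. For all $l\ge 3$ and $d\ge 48$, and every multiple $n\ge d^{l-1}$ of $l$, we obtain a strong $d$-regular digraph on $n$ vertices with girth $l$ whose ratio is at least $1-24(\log_2 d)^2/d$ over every alphabet. No digraph of degree $d$ has a ratio above $1-1/(d+1)$, so the optimal exponent of $d$ does not depend on the girth. We then study the gap between $n$ and the linear guessing number as a function of $n$. We give digraphs of girth $l$ generated by cyclic codes whose gap is $(1+o(1))n^{1-1/(l-1)}$, which is asymptotically optimal among Cayley digraphs of abelian groups. Finally, we show that the smallest gap of an arbitrary digraph of girth four is $n^{1/2+o(1)}$.

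## I. INTRODUCTION

In network coding [1], the nodes of a network may combine the symbols they receive. Riis [2] showed that the solvability of a multiple unicast instance is decided by one parameter of an associated digraph, its guessing number. Each vertex of the digraph is given a symbol from an alphabet of size $s$, and must guess it from the symbols of its in-neighbors. The guessing number $g(D,s)$ is the base $s$ logarithm of the largest number of configurations on which a common strategy makes all the guesses correct. Allowing only linear strategies gives $g_{\rm linear}(D,s)$. Over a field, the *gap* $n-g_{\rm linear}(D,s)$ of a digraph on $n$ vertices is its minrank, which is the length of its shortest linear index code [3].

A digraph of in-degree $d$ has guessing number at most $(1-\frac1{d+1})n$, and disjoint cliques attain this value. Cliques rely on cycles of length two. If all cycles have length at least $l$, then routing symbols around disjoint cycles yields at most $n/l$. Nevertheless, Gadouleau and Riis [4, Theorem 3] constructed, for each $l$, strong regular digraphs of girth $l$ with $g_{\rm linear}(D,s)/n\to1$ and with degree growing arbitrarily slowly. Their digraphs are built from strong powers of a directed cycle, and the convergence deteriorates quickly with the girth: to guarantee a ratio of one half, they need a degree exponential in $l$. They left open the best speed of convergence and its relation to the girth.

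We make two contributions to these questions. The first concerns the degree and is our main result (Theorem 1).

- For every girth, there are strong $d$-regular digraphs with gap $O(n\log^2 d/d)$ over all alphabets. The implied constant is absolute, and about $d^{l-1}$ vertices suffice. This is optimal up to the factor $\log^2 d$, even among nonlinear strategies on digraphs with short cycles.
- In particular, any fixed ratio below one is achieved with bounded degree and logarithmic girth.

The second concerns the number of vertices.

- For every girth $l$, we give digraphs generated by cyclic codes with gap $(1+o(1))n^{1-1/(l-1)}$ (Theorem 2). No Cayley digraph of an abelian group does asymptotically better. That class contains the digraphs generated by cyclic codes and the powers of cycles used in [4].
- For girth four, we go below this barrier and reach the gap $n^{1/2+o(1)}$ (Theorem 3). This exponent is optimal among all digraphs.

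Two works on low-rank matrices are the closest to ours. Friesen, Hamed, Lee and Theis [5] showed that the lower bound $\sqrt n$ of [6] on the gap is asymptotically attained for girth three; the case $l=3$ of Theorem 2 is their construction. Codenotti, Pudlák and Resta [7] defined a digraph on the edges of a bipartite graph (see [8] for a recent account). If the graph is $\Delta$-regular, the digraph has degree $(\Delta-1)^2$ and gap at most $2n/\Delta$. Their purpose was to exclude other subgraphs. However, each edge of their digraph corresponds to two steps of a non-backtracking walk, so a graph of girth $2l$ gives a digraph of girth $l$. This yields the best bounds for $l\ge4$ that we can extract from the literature. By the Moore bound, $2n/\Delta$ cannot have smaller order than $n^{1-1/l}$, and graphs attaining that order are known only for a few values of $l$. The table compares the bounds on the gap.

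| | [4] | derived from [7] | this paper | lower bound |
|---|---|---|---|---|
| degree $d$, girth $l$ | $n\,d^{-\log_2\frac{l}{l-1}}$ | $O(n/\sqrt d)$ | $O(n\log^2d/d)$ | $n/(d+1)$ |
| girth $l$ | $n^{\log_l(l-1)}$ | $n^{1-1/l}$ at best | $O(n^{1-1/(l-1)})$ | $n^{1-1/(l-1)}$ for abelian Cayley digraphs |
| girth $4$ | $n^{0.792\ldots}$ | $O(n^{3/4})$ | $n^{1/2+o(1)}$ | $n^{1/2}$ |

Ratios tending to one are also known for triangle-free undirected graphs [9]–[12]. That problem is different, since an undirected edge is a directed cycle of length two.

Section II gives the background we need. Section III describes a way of building digraphs with a small gap, and Section IV uses it to prove the main theorem. Section V studies the gap in terms of the number of vertices. Section VI lists what remains open.

## II. PRELIMINARIES

### A. Digraphs

Digraphs have no loops and no repeated edges, unless stated otherwise. Walks and cycles are directed, and the *girth* is the length of a shortest cycle. A digraph is *strong* if every vertex can be reached from every other, and *$d$-regular* if all in-degrees and out-degrees equal $d$. The largest number of vertices of an induced acyclic subgraph of $D$ is denoted by $mas(D)$. For a subset $S$ of nonzero elements of an abelian group $\Gamma$, the *Cayley digraph* has vertex set $\Gamma$ and an edge $(u,v)$ whenever $v-u\in S$.

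### B. Guessing number and rank

Let $[s]$ be the field $\mathrm{GF}(s)$ if $s$ is a prime power, and the ring $\mathbb Z_s$ otherwise. A *protocol* on $D=(V,E)$ is a map $[s]^V\to[s]^V$ whose coordinate $v$ depends only on the coordinates of the in-neighbors of $v$. Then $g(D,s)$ is the base $s$ logarithm of the largest number of fixed points of a protocol, and $g_{\rm linear}(D,s)$ is the same quantity for $[s]$-linear protocols. If $D$ has $n$ vertices and maximum in-degree $d$, then [4, Proposition 4]

$$g_{\rm linear}(D,s)\le g(D,s)\le n-mas(D)\le n-\frac n{d+1}.\tag{1}$$

A matrix $\mathbf M$ indexed by $V\times V$ *fits* $D$ if its diagonal entries are $1$ and its other nonzero entries lie on edges of $D$. The linear protocols are the maps $x\mapsto x(\mathbf I-\mathbf M)$ where $\mathbf M$ fits $D$, and their fixed points are the solutions of $x\mathbf M=0$. For a prime power $s$, the gap is therefore the least rank of a matrix over $\mathrm{GF}(s)$ which fits $D$. Integer matrices let us treat all alphabets at once; their rank is always taken over $\mathbb Q$.

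*Lemma 1:* If an integer matrix of rank $r$ fits $D$, then $g_{\rm linear}(D,s)\ge n-r$ for all $s\ge2$.

*Proof:* The rows of the matrix $\mathbf M$ generate a free abelian group of rank $r$. Hence $\mathbf M=\mathbf X\mathbf Y$ for integer matrices of sizes $n\times r$ and $r\times n$. At least $s^{n-r}$ configurations satisfy $x\mathbf X=0$, and they all satisfy $x\mathbf M=0$. ∎

### C. Network coding instances

A multiple unicast instance is an acyclic network with sources, intermediate nodes, and one sink for each source. Each node sends one symbol, the same on all its outgoing edges. The instance is *solvable* if every sink can recover the symbol of its source. The *digraph of the instance* is obtained by identifying each source with its sink. An instance with $m$ sources is solvable over $[s]$ exactly when its digraph has guessing number $m$ [2].

## III. A CONSTRUCTION OF DIGRAPHS BASED ON CANCELLATION

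We start from disjoint cliques, which have a very small gap, and cancel all their edges by subtracting matrices of low rank. To have low rank, these matrices must contain further nonzero entries, and those entries become the edges of our digraph. Cancelling the unwanted terms of a sum also underlies [7], as well as the networks of [13], where gadgets are joined along graphs of high girth. Here we sort the clique edges by the first coordinate in which their ends differ, as in the classical decomposition of a clique into bicliques.

Let $V=V_0\times V_1\times\dots\times V_h$ be a product of finite sets. We call $u_0$ the *root* of $u=(u_0,\dots,u_h)$. We say that $u$ and $v$ *split at* $t$ if $u_i=v_i$ for all $i<t$ and $u_t\ne v_t$.

*Definition 1:* A *cancellation scheme* on $V$ is a sequence $\mathbf B_1,\dots,\mathbf B_h$ of $0/1$ matrices indexed by $V\times V$ such that $\mathbf B_t(u,v)=1$ whenever $u$ and $v$ split at $t$. An *edge of level $t$* is a pair $(u,v)$ with $\mathbf B_t(u,v)=1$ which does not split at $t$.

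An edge of a scheme may be a loop, and may have several levels.

*Lemma 2:* Let $U\subseteq V$ carry no loop of the scheme, and let $H$ be the digraph on $U$ formed by all edges of the scheme with both ends in $U$. Then $H$ is fitted by an integer matrix of rank at most $|V_0|+\sum_{t=1}^h\mathrm{rk}(\mathbf B_t)$.

*Proof:* Let $\mathbf B_0$ be the $0/1$ matrix of the pairs with equal roots, which has rank $|V_0|$. Let $\mathbf S_t$ and $\mathbf A_t$ be the $0/1$ matrices of the pairs which split at $t$ and of the edges of level $t$, respectively. Then $\mathbf B_t=\mathbf S_t+\mathbf A_t$ for $t\ge1$. Two distinct vertices with the same root split at exactly one $t\ge1$, so $\mathbf B_0=\mathbf I+\sum_{t=1}^h\mathbf S_t$. Therefore

$$\mathbf M:=\mathbf B_0-\sum_{t=1}^h\mathbf B_t=\mathbf I-\sum_{t=1}^h\mathbf A_t.\tag{2}$$

The first expression bounds the rank. The second shows that the submatrix on $U\times U$ fits $H$. ∎

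## IV. ON THE MAXIMUM GUESSING NUMBER FOR A GIVEN DEGREE

### A. A sparse scheme with no short cycles

When $V_1=\dots=V_h=\{0,1\}$, the pairs which split at $t$ form bicliques with sides of size $2^{h-t}$. We merge these bicliques in groups of $h2^t$, so that all levels have the same cost in rank and nearly the same cost in degree. The groups are chosen at random, and short cycles are then removed by the deletion method of Erdős [14].

*Proposition 1:* Let $l\ge3$, $h\ge2$, $\delta=h^22^h$ and $m\ge3\delta^{l-1}$. There is a digraph $H$ on $m$ vertices, with girth at least $l$ and all in-degrees and out-degrees at most $\delta$, which is fitted by an integer matrix of rank at most $4m/2^h$.

*Proof:* We first define the scheme. Let $R=\lfloor 2m/(h2^h)\rfloor$, and note that $R\ge6\delta^{l-2}\ge2l$. Take $|V_0|=hR$ and $V_1=\dots=V_h=\{0,1\}$. Then

$$|V|=hR2^h,\qquad 2m-\delta\le|V|\le2m,\qquad h|V|/R=\delta.$$

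For $1\le t\le h$, let $W_t=V_0\times\{0,1\}^t$. For $u\in V$, define two elements of $W_t$ by

$$u^t=(u_0,\dots,u_{t-1},u_t),\qquad \bar u^t=(u_0,\dots,u_{t-1},1-u_t).$$

Thus $u$ and $v$ split at $t$ if and only if $\bar u^t=v^t$. Let $\pi_t$ be a coloring of $W_t$ with $R$ colors, each used exactly $h2^t$ times, and set

$$\mathbf B_t(u,v)=1\iff\pi_t(\bar u^t)=\pi_t(v^t).$$

This is a cancellation scheme. The pair $(u,v)$ is an edge of level $t$ exactly when $\bar u^t$ and $v^t$ are distinct and have the same color. We call $(t,\pi_t(v^t))$ the *label* of that edge at level $t$.

Each vertex is the tail of $(h2^t-1)2^{h-t}<h2^h$ edges of level $t$, and the head of as many. Hence all degrees are at most $\delta$. Since $\mathrm{rk}(\mathbf B_t)\le R$, the bound in Lemma 2 is at most $2hR\le4m/2^h$.

We now choose the colorings. Consider sequences $(w_0,t_1,w_1,\dots,t_j,w_j)$ of vertices and levels. Such a sequence is a *rainbow walk* if each $(w_{i-1},w_i)$ is an edge of level $t_i$ and the $j$ resulting labels are distinct. A rainbow walk is *bad* if either

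1. $1\le j\le l-1$ and $w_j=w_0$; or
2. $1\le j\le l-3$ and $w_j$ has the same root as $w_0$.

Choose the $\pi_t$ independently and uniformly among the colorings described above. We claim that a fixed sequence with $j\le l-1$ is a rainbow walk with probability at most $R^{-j}$. The probability is zero unless each set $\{\bar w_{i-1}^{t_i},w_i^{t_i}\}$ has two elements and the sets of the same level are pairwise disjoint. In that case, reveal the colors one pair at a time. Consider a pair of level $t$ which is preceded by $k\le l-2$ pairs of that level. Its first element must receive a color not yet seen at level $t$. Conditionally on this and on all the colors revealed so far, its second element receives the same color with probability

$$\frac{h2^t-1}{Rh2^t-2k-1}\le\frac1R,$$

because $2k+1\le R$. This proves the claim.

There are $(h|V|)^j$ sequences with $w_j=w_0$, and $2^h(h|V|)^j$ sequences in which $w_j$ and $w_0$ have the same root. As $2^h\le\delta$, the expected number of bad walks is at most

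$$\sum_{j=1}^{l-1}\delta^j+2^h\sum_{j=1}^{l-3}\delta^j\le\delta^{l-1}\Big(1+\frac2{\delta-1}\Big)\le2\delta^{l-1}.$$

Fix colorings with at most that many bad walks, and delete the first vertex of each bad walk. At least $2m-\delta-2\delta^{l-1}\ge m$ vertices remain. Let $U$ consist of $m$ of them.

Finally, we show that $U$ contains no closed walk of length between $1$ and $l-1$, and in particular no loop. Otherwise let $w_0,\dots,w_j=w_0$ be a shortest one, and choose a level for each of its edges. It is not a rainbow walk, since $w_0$ was not deleted. Choose $1\le a<b\le j$, with $b-a$ minimum, such that $(w_{a-1},w_a)$ and $(w_{b-1},w_b)$ have the same label. If $t$ is their level, then

$$\pi_t(\bar w_{b-1}^t)=\pi_t(w_b^t)=\pi_t(w_a^t).$$

If $\bar w_{b-1}^t\ne w_a^t$, then $(w_{b-1},w_a)$ is an edge. This gives a closed walk $w_a,\dots,w_{b-1},w_a$ of length $b-a<j$, which is impossible. Hence $\bar w_{b-1}^t=w_a^t$, so $w_a$ and $w_{b-1}$ are distinct and have the same root. The walk $w_a,\dots,w_{b-1}$ then has length between $1$ and $j-2\le l-3$, and it is rainbow by the minimality of $b-a$. It is therefore bad, which contradicts $w_a\in U$. Lemma 2 now completes the proof. ∎

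### B. Strong regular digraphs

Adding edges does not decrease the guessing number. We use this to make the digraph strong and regular, and to fix its girth.

*Lemma 3:* Let $H$ have $m$ vertices, girth at least $l\ge3$, and in-degrees and out-degrees at most $\delta$. If $d\ge2\delta+4$ and $m>3d$, then the disjoint union of $l$ copies of $H$ is a spanning subgraph of a strong $d$-regular digraph of girth exactly $l$.

*Proof:* Identify the vertices of $H$ with $\mathbb Z_m$, and write $d^+$ and $d^-$ for its out-degrees and in-degrees. In the array $\mathbb Z_m\times\mathbb Z_m$, give row $u$ the capacity $d-d^+(u)$ and column $v$ the capacity $d-d^-(v)$. The rows and the columns have the same total capacity. Let $F_0$ consist of all pairs $(u,u)$ and $(u,u+1)$, and let $F\supseteq F_0$ be a largest set of pairs which respects the capacities.

We claim that $F$ fills every row and column. Otherwise, some row $u$ and some column $v$ are both not full. By maximality, each row $u'$ with $(u',v)\notin F$ is full. There are at least $m-d>2d$ such rows, and each contains at least $d-\delta-2\ge d/2$ elements of $F\setminus F_0$. This gives more than $d^2$ elements. On the other hand, the columns $v'$ with $(u,v')\in F$ contain at most $d^2$ elements of $F$. Hence some $(u',v')\in F\setminus F_0$ satisfies $(u',v)\notin F$ and $(u,v')\notin F$. Replacing it by these two distinct pairs enlarges $F$ within the capacities, a contradiction.

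Index the copies of $H$ by $i\in\mathbb Z_l$, and add an edge from $(u,i)$ to $(v,i+1)$ for all $(u,v)\in F$ and all $i$. The resulting digraph is $d$-regular. The edges coming from $F_0$ make it strong and contain a cycle of length $l$. Any cycle either stays in one copy of $H$ or uses a positive multiple of $l$ new edges, so the girth is $l$. ∎

*Theorem 1:* Let $l\ge3$ and $d\ge48$, and let $n\ge d^{l-1}$ be a multiple of $l$. There is a strong $d$-regular digraph $D$ on $n$ vertices with girth $l$ such that, for all $s\ge2$,

$$\frac{g_{\rm linear}(D,s)}n\ge1-\frac{24(\log_2d)^2}d.$$

*Proof:* Let $h$ be the largest integer such that $\delta=h^22^h\le d/3$. Then $h\ge2$ and $d\ge2\delta+4$. Moreover $2^{h+1}\le d<6(h+1)^22^h$, which gives

$$\frac4{2^h}\le\frac{24(\log_2d)^2}d.\tag{3}$$

Let $m=n/l$. We have $m\ge3^{l-1}\delta^{l-1}/l\ge3\delta^{l-1}$ and $m\ge d^{l-1}/l\ge d^2/3>3d$. We may thus apply Lemma 3 to the digraph $H$ of Proposition 1. The resulting digraph is fitted by a block diagonal integer matrix of rank at most $4lm/2^h=4n/2^h$. The result follows from (3) and Lemma 1. ∎

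Given a function $f$ tending to infinity, the choice $d=\lfloor\min\{f(n),n^{1/(l-1)}\}\rfloor$ recovers [4, Theorem 3]. Combining Theorem 1 with (1) determines the exponent in the speed of convergence.

*Corollary 1:* Let $\varepsilon(d,l,s)$ be the infimum of $1-g(D,s)/|V(D)|$ over all digraphs with maximum in-degree at most $d$ and girth at least $l$. For all $d\ge48$, $l\ge3$ and $s\ge2$,

$$\frac1{d+1}\le\varepsilon(d,l,s)\le\frac{24(\log_2d)^2}d.$$

The same bounds hold for the linear guessing number.

We may also fix $d$ and let $l$ grow. Taking $n\le d^l$ in Theorem 1 gives any prescribed ratio below one with bounded degree and girth at least $\log_dn$. The girth cannot be much larger. By a theorem of Seymour [15], if the maximum fractional packing of vertex-disjoint cycles has value $\tau\ge3$, then $O(\tau\log\tau\log\log\tau)$ vertices meet all cycles. Since $\tau\le n/l$, it follows from (1) that a ratio bounded away from zero forces $l=O(\log n\log\log n)$.

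The construction also gives solvable network coding instances with few intermediate nodes.

*Corollary 2:* Let $l\ge3$, $d\ge48$ and $m\ge d^{l-1}$. There is an instance with $m$ sources and at most $24(l-1)m(\log_2d)^2/d$ intermediate nodes which is linearly solvable over every alphabet, and whose digraph has girth at least $l$ and all in-degrees and out-degrees at most $d$.

*Proof:* Choose $h$ as in Theorem 1, and take $H$ and its matrix $\mathbf M$ from Proposition 1. By (2), $\mathbf M$ is a signed sum of at most $4m/2^h$ all-one blocks $P\times Q$, one for each root and each label. The sets $P$ and $Q$ have size at most $h2^h$, and each vertex lies in $h+1$ sets $P$ and in $h+1$ sets $Q$.

Create a source and a sink for each vertex of $H$, and join source $u$ to sink $v$ for each edge $(u,v)$. For each block, add a path on $l-1$ intermediate nodes which is fed by the sources in $P$, carries $\sum_{u\in P}x_u$, and feeds the sinks in $Q$. Sink $v$ can compute $(x\mathbf M)_v$ from these paths, and then $x_v$, because $\mathbf M$ fits $H$. The digraph of the instance consists of $H$ and the paths, so its girth is at least $l$ and its degrees are at most $\delta+h+1\le d$. The number of intermediate nodes is bounded by (3). ∎

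## V. ON THE MAXIMUM GUESSING NUMBER FOR A GIVEN ORDER

For fixed $l$, Theorem 1 with $d=\lfloor n^{1/(l-1)}\rfloor$ gives a gap of $O(n^{1-1/(l-1)}\log^2n)$ over all alphabets. In this section we remove the logarithms in each fixed characteristic, and we lower the exponent when $l=4$.

### A. Upper bounds on the linear guessing number

Let $s$ be a prime power, and let $\mathbf M$ fit a digraph $D$ of girth at least three. The entrywise product of $\mathbf M$ and $\mathbf M^T$ is the identity, and it is a submatrix of $\mathbf M\otimes\mathbf M^T$. This gives the bound of Dietzfelbinger, Hromkovič and Schnitger [6]:

$$g_{\rm linear}(D,s)\le n-\sqrt n.\tag{4}$$

For Cayley digraphs, the tensor power argument of Haemers [16] gives more.

*Proposition 2:* Let $D$ be a Cayley digraph of an abelian group $\Gamma$ of order $n$, with girth at least $l\ge3$. Then $g_{\rm linear}(D,s)\le n-n^{1-1/(l-1)}$ for every prime power $s$.

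*Proof:* Let $\mathbf M$ be any matrix over $\mathrm{GF}(s)$ which fits $D$. Let $X$ be the set of the $n^{l-2}$ tuples in $\Gamma^{l-1}$ with sum zero. Suppose that $u,v\in X$ and $\prod_i\mathbf M(u_i,v_i)\ne0$. The nonzero differences $v_i-u_i$ belong to the set $S$ defining $D$, and their sum is zero. If there were any, they would form a closed walk of length at most $l-1$. Hence $u=v$. The submatrix of $\mathbf M^{\otimes(l-1)}$ on $X\times X$ is therefore the identity, and $\mathrm{rk}(\mathbf M)^{l-1}\ge n^{l-2}$. ∎

### B. Digraphs of large girth generated by cyclic codes

Digraphs generated by cyclic codes were introduced in [4, Section IV]. We exhibit generator polynomials for which the girth can be computed. Let $q=p^e$ with $p$ prime, let $l\ge3$, and set

$$n=\frac{q^l-1}{q-1},\qquad T(y)=y+y^q+\dots+y^{q^{l-1}}.$$

All exponents in $T(y)^{q-1}$ and in $T(y)/y$ are multiples of $q-1$. We may thus define $f,c\in\mathrm{GF}(p)[x]$ by

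$$f(y^{q-1})=1-T(y)^{q-1},\qquad c(y^{q-1})=T(y)/y.$$

Since $T(y)-T(y)^q=y-y^{q^l}$, we have $f(x)c(x)=1-x^n$. Hence $f(x)=\sum_if_ix^i$ generates a cyclic code of length $n$, with $f_0=1$ and $\deg f=q^{l-1}$. For $l=3$ we have $c(x)=1+x+x^{q+1}$, which is the recurrence used in [5].

*Definition 2:* The digraph $D_{q,l}$ is the Cayley digraph of $\mathbb Z_n$ with $S=\{i\ge1:f_i\ne0\}$.

*Theorem 2:* The digraph $D_{q,l}$ has the following properties.

1. It is strong and regular of degree $\binom{l+p-2}{p-1}^e$.
2. Its girth is $l$.
3. For every power $s$ of $p$, we have $g_{\rm linear}(D_{q,l},s)=g(D_{q,l},s)=q^{l-1}$.

In particular, its gap is $(n-1)/q=(1+o(1))n^{1-1/(l-1)}$ as $q\to\infty$, so Proposition 2 is asymptotically tight for every girth and every finite field.

*Proof:* In characteristic $p$,

$$T(y)^{q-1}=\prod_{b=0}^{e-1}\Big(\sum_{a=0}^{l-1}y^{p^{b+ea}}\Big)^{p-1}.$$

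Each factor has $\binom{l+p-2}{p-1}$ terms, whose multinomial coefficients are nonzero modulo $p$. Different choices of terms give exponents with different expansions in base $p$, which yields the degree. The monomials $y^{(q-1)q^a}$ all occur, so $S$ contains $1,q,\dots,q^{l-1}$. As $1\in S$, the digraph is strong. As these $l$ elements add up to $n$, its girth is at most $l$.

For each $i\in S$, the integer $(q-1)i$ is a sum of $q-1$ terms from $\{1,q,\dots,q^{l-1}\}$. A cycle of length $j$ thus gives a sum of $j(q-1)$ such terms which is divisible by $q^l-1$. As long as some $q^a$ occurs at least $q$ times, replace $q$ of its occurrences by one occurrence of $q^{(a+1)\bmod l}$. This preserves the sum modulo $q^l-1$, decreases the number of terms, and leaves at least one term. At the end each power occurs at most $q-1$ times, so the sum lies between $1$ and $q^l-1$. It must then equal $q^l-1$, which requires $l(q-1)$ terms. Hence $j\ge l$.

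The last property follows as in [4, Theorem 2]. The circulant matrix of the shifts of $f$ fits $D_{q,l}$, and its rank is the dimension $n-q^{l-1}$ of the code. Conversely, the vertices $0,\dots,n-q^{l-1}-1$ induce an acyclic subgraph, since every edge leaving one of them leads to a larger integer below $n$. The upper bound then follows from (1). ∎

*Example 1:* The digraph $D_{2,l}$ has $2^l-1$ vertices, degree $l$, girth $l$ and binary guessing number $2^{l-1}$. For $l=3$ it is the Paley tournament of [4, Example 9]. The digraph $D_{4,4}$ has $85$ vertices, degree $16$, girth $4$ and binary guessing number $64$. The strong powers of the directed $4$-cycle first reach this ratio with $1024$ vertices and degree $31$.

### C. Digraphs of girth four

By Proposition 2, a Cayley digraph of an abelian group with girth four has gap at least $n^{2/3}$. General digraphs can do much better. We replace the random colorings of Section IV by linear maps, and we exclude triangles by using Behrend's spheres [17] in the manner of Ruzsa and Szemerédi [18].

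*Theorem 3:* For every sufficiently large $n$, there is a digraph $D$ on $n$ vertices with girth at least four such that, for all $s\ge2$,

$$g_{\rm linear}(D,s)\ge n-\sqrt n\,\exp\!\big(O((\log n)^{2/3}\log\log n)\big),$$

where the implied constant is absolute. By (4), the smallest gap for girth at least four is therefore $n^{1/2+o(1)}$ over every finite field.

*Proof:* Let $h\ge2$, $L=2^h$ and $\Gamma=(\mathbb Z_{2hL})^h$. The squared Euclidean norm takes at most $hL^2$ values on $\{0,\dots,L-1\}^h$. Hence this set has a subset $Z$ of vectors of equal norm with $|Z|\ge L^{h-2}/h$. We fix a total order on $Z$ and regard $Z$ as a subset of $\Gamma$. It has the following properties, for $a,b,c\in Z$.

(i) If $1\le|\alpha|\le2h$ and $\alpha(a-b)=0$ in $\Gamma$, then $a=b$.

(ii) If $\lambda,\mu,\nu\in\{1,\dots,2h\}$ are distinct and $\lambda(b-a)+\mu(c-b)+\nu(a-c)=0$ in $\Gamma$, then $a=b=c$.

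Property (i) holds because the coordinates of $\alpha(a-b)$ are less than $2hL$ in absolute value. In (ii), the coefficients of $a,b,c$ are nonzero, are less than $2h$ in absolute value, and have sum zero. After renaming the three vectors, the equation reads $\alpha a+\beta b=(\alpha+\beta)c$ with $\alpha,\beta\ge1$ and $\alpha+\beta<2h$. All coordinates on both sides lie in $[0,2hL)$, so it holds in $\mathbb Z^h$. Three points of a sphere satisfy such an equation only if they coincide.

We now define the scheme. Let $V_0=\Gamma^h$ and $V_1=\dots=V_h=Z$. For $1\le t\le h$ and $\lambda\in\{2t-1,2t\}$, let

$$\pi_\lambda(u)=u_0+\lambda\,(u_1,\dots,u_{t-1},0,\dots,0)\in\Gamma^h.$$

Set $\mathbf B_t(u,v)=1$ in the following two cases, and $\mathbf B_t(u,v)=0$ otherwise:

- $u_t<v_t$ and $\pi_{2t-1}(u)=\pi_{2t-1}(v)$ (*type* $2t-1$);
- $u_t>v_t$ and $\pi_{2t}(u)=\pi_{2t}(v)$ (*type* $2t$).

Both maps depend only on the coordinates before $t$, so this is a cancellation scheme. It has no loops. If $(u,v)$ has type $\lambda$ and level $t$, and $u_j=v_j$ for all $1\le j<t$, then $\pi_\lambda(u)=\pi_\lambda(v)$ gives $u_0=v_0$, and the pair splits at $t$. Therefore

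$$\text{every edge }(u,v)\text{ of level }t\text{ has }u_j\ne v_j\text{ for some }1\le j<t.\tag{5}$$

Suppose that there is a cycle of length two or three, and choose a type for each of its edges. The types are not all equal, since one coordinate would then be strictly monotone around the cycle.

First assume that exactly two types occur. Then some edge $(u,v)$ has type $\lambda$ and level $t$, while the rest of the cycle has a single type $\mu\ne\lambda$. Thus $\pi_\lambda(u)=\pi_\lambda(v)$ and $\pi_\mu(u)=\pi_\mu(v)$. For $1\le j<t$, subtracting the $j$-th components of these equations gives $(\lambda-\mu')(v_j-u_j)=0$, where $\mu'\in\{0,\mu\}$. By (i), $u_j=v_j$ for all such $j$, which contradicts (5).

Next assume that the edges $(u,v)$, $(v,w)$, $(w,u)$ have distinct types $\lambda,\mu,\nu$. We may suppose that $\lambda$ is the smallest, so that its level $t$ is at most the other two levels. For $1\le j<t$, adding the $j$-th components of the three equations eliminates the roots and gives

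$$\lambda(v_j-u_j)+\mu(w_j-v_j)+\nu(u_j-w_j)=0.$$

By (ii), $u_j=v_j$ for all such $j$, which again contradicts (5). Hence the girth is at least four.

It remains to estimate the rank and the number of vertices. In the matrix of the pairs of type $\lambda$ and level $t$, row $u$ is determined by $(\pi_\lambda(u),u_t)$. Thus $\mathrm{rk}(\mathbf B_t)\le2|Z||\Gamma|^h$, and the bound in Lemma 2 is at most $r=3h|Z||\Gamma|^h$. Since $|\Gamma|=(2h)^h2^{h^2}$ and $2^{h^2-2h}/h\le|Z|\le2^{h^2}$, we have

$$\log_2r\le h^3+O(h^2\log h),\qquad\log_2|V|=h\log_2(|\Gamma||Z|)\ge2h^3-2h^2.$$

Given $n$, choose the least $h$ with $2h^3-2h^2\ge\log_2n$, so that $h^3=\frac12\log_2n+O(h^2)$. Applying Lemmas 2 and 1 to any $n$ vertices of $V$ gives the result. ∎

In this digraph, a neighbor of a given vertex is determined by the level and direction of the edge and by its last $h$ coordinates. The in-degrees and out-degrees are thus at most $h|Z|^h\le n^{1/2+o(1)}$. By Lemma 3, the bound of Theorem 3 is also attained by strong regular digraphs of girth exactly four whenever $n$ is a large multiple of four.

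## VI. CONCLUSION AND OPEN PROBLEMS

We have shown that the best ratio between the guessing number and the number of vertices, for digraphs of degree $d$, is $1-d^{-1+o(1)}$ uniformly in the girth and the alphabet. A factor of order $\log^2d$ remains between the two bounds of Corollary 1. In our construction, one logarithm comes from adding the ranks of the $h$ levels and the other from adding their degrees. We do not know whether either is necessary.

In terms of the number of vertices, the optimal exponent of the gap is now known for girths three and four, and for every girth among Cayley digraphs of abelian groups. For general digraphs of girth $l\ge5$, we only know that it lies between $1/2$ and $1-1/(l-1)$. It would be interesting to decide whether it tends to one with $l$.

Finally, (4) and Proposition 2 concern linear protocols only. The bound (1) cannot extend them to nonlinear protocols, since Hajebi [19] has shown that digraphs of girth at least four need not have induced acyclic subgraphs of polynomial size. Whether nonlinear protocols can bring $n-g(D,s)$ far below $\sqrt n$ on digraphs of large girth is open.

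## REFERENCES

[1] R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[2] S. Riis, "Information flows, graphs and their guessing numbers," *Electron. J. Combin.*, vol. 14, 2007.

[3] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[4] M. Gadouleau and S. Riis, "Graph-theoretical constructions for graph entropy and network coding based communications," *IEEE Trans. Inf. Theory*, vol. 57, 2011; arXiv:1010.2619.

[5] M. Friesen, A. Hamed, T. Lee, and D. O. Theis, "Fooling-sets and rank," *European J. Combin.*, vol. 48, 2015; arXiv:1208.2920.

[6] M. Dietzfelbinger, J. Hromkovič, and G. Schnitger, "A comparison of two lower-bound methods for communication complexity," *Theoret. Comput. Sci.*, vol. 168, 1996.

[7] B. Codenotti, P. Pudlák, and G. Resta, "Some structural properties of low-rank matrices related to computational complexity," *Theoret. Comput. Sci.*, vol. 235, 2000.

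[8] Y. Lu, Q. Wu, and Q. Zhou, "Triangle-free Rank–Ramsey graphs from ordered incidence lifts," arXiv:2610.22902.

[9] A. Golovnev and I. Haviv, "The (generalized) orthogonality dimension of (Kneser) graphs: Bounds and applications," in *Proc. Computational Complexity Conference*, 2021.

[10] A. Barg, M. Schwartz, and L. Yohananov, "Storage codes on coset graphs with asymptotically unit rate," arXiv:2212.12117.

[11] H. Huang and Q. Xiang, "Construction of storage codes of rates approaching one on triangle-free graphs," arXiv:2301.01668.

[12] A. L. Zabokritskiy (Yohananov), "Asymptotically unit-rate storage codes from binary BCH codes," arXiv:2610.01733.

[13] B. Haeupler, D. Wajc, and G. Zuzic, "Network coding gaps for completion times of multiple unicasts," in *Proc. IEEE FOCS*, 2020.

[14] P. Erdős, "Graph theory and probability," *Canad. J. Math.*, vol. 11, 1959.

[15] P. D. Seymour, "Packing directed circuits fractionally," *Combinatorica*, vol. 15, 1995.

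[16] W. Haemers, "On some problems of Lovász concerning the Shannon capacity of a graph," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[17] F. A. Behrend, "On sets of integers which contain no three terms in arithmetical progression," *Proc. Nat. Acad. Sci. USA*, vol. 32, 1946.

[18] I. Z. Ruzsa and E. Szemerédi, "Triple systems with no six points carrying three triangles," in *Combinatorics (Keszthely, 1976)*, North-Holland, 1978.

[19] S. Hajebi, "Lexicographic amplification for directed hypergraphs," arXiv:2612.06264.
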